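\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\defn}[1]{\emph{#1}}

\begin{document}
\title{Piecewise linear bridge numbers in the page of an open book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a page of an open book decomposition of a closed, orientable $3$--manifold. We show that for $g\leq-\chi(F)$ the genus $g$ bridge number of a curve in $F$ is given exactly by a positive piecewise linear function on measured laminations, provided that the monodromy moves the curve far enough. The domain of this function is open and has full measure unless the monodromy fixes every curve, in which case the bridge numbers are bounded. A corollary is that there are hyperbolic knots whose bridge spectra have arbitrarily many arbitrarily large gaps. We also find the genus one bridge number of every Berge knot of type VII or VIII up to a universal factor.
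\end{abstract}

\maketitle

\section{Introduction}

Fix an \defn{open book decomposition} of a closed, connected, orientable $3$--manifold $M$. This consists of a link $L$ and a fibration $\pi\colon M\setminus L\to S^1$ whose fibers close up to surfaces $F^s$ bounded by $L$. We identify these \defn{pages} with a surface $F$ and write $\phi$ for the \defn{monodromy}. Throughout, $F$ is not a disk, an annulus or a pair of pants. Two pages form a Heegaard surface of genus $1-\chi(F)$, so every curve in $F$ is a knot lying on such a surface. When $L$ is the trefoil or the figure eight knot, the essential curves are Berge's knots of types VII and VIII, on which surgery with the page framing yields a lens space~\cite{Berge}.

Given a Heegaard surface $\Sigma$ and a link $K$, let $b_\Sigma(K)$ be the least $b$ such that $K$ can be isotoped to meet each handlebody in $b$ boundary parallel arcs. The \defn{genus $g$ bridge number} $b_g(K)$ is the minimum of $b_\Sigma(K)$ over surfaces of genus $g$. It is defined when $g$ is at least the Heegaard genus $g(M)$. With this convention a knot lying on $\Sigma$ has $b_\Sigma=1$.

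Bowman and Johnson~\cite{BJ} found curves $K\subseteq F$ for which $b_g(K)$ is arbitrarily large whenever $g(M)\leq g\leq-\chi(F)$. Their lower bound is linear in the distance from $K$ to the axis of $\phi$ in an arc and curve complex. For families obtained by twisting along an annulus, lower bounds had been given by Baker, Gordon and Luecke~\cite{BGL}. In this paper we replace the inequality of~\cite{BJ} by a formula.

Let $\ML$ be the space of nonzero measured laminations on $F$. It contains the \defn{multicurves}, which are unions of disjoint, possibly parallel, essential curves. The distance $d$ in the arc and curve complex extends to laminations (Section~\ref{sec:def}), and we put
\[ \Omega_g=\{\lambda\in\ML : d(\lambda,\phi\lambda)>6g+21\}. \]

\begin{theorem}\label{thm:main}
Let $k=-\chi(F)$ and suppose that $g(M)\leq k$. There are continuous, homogeneous, piecewise linear functions
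\[ \beta_{g(M)}>\beta_{g(M)+1}>\dots>\beta_k>0 \]
on $\Omega_k$ such that
\[ b_g(K)=\beta_g(K) \]
for every multicurve $K\in\Omega_k$ and every $g(M)\leq g\leq k$. A curve in $\Omega_k$ that is nonzero in $H_1(F)$ is a hyperbolic knot in $M$, and its exterior has Heegaard genus $k+1$.
\end{theorem}

So if curves $K_n$ of length $\ell_n$ satisfy $K_n/\ell_n\to\lambda\in\Omega_k$, then $b_g(K_n)/\ell_n\to\beta_g(\lambda)>0$. For instance, under iteration of a pseudo-Anosov map with attracting lamination in $\Omega_k$, bridge numbers grow exactly as the powers of the dilatation. The bound of~\cite{BJ} grows only linearly there. Also, hyperbolicity was obtained in~\cite{BJ} only for $M=S^3$.

The next theorem shows that $\Omega_k$ is large, and that it contains every minimal filling lamination near which bridge numbers could be forced to grow.

\begin{theorem}\label{thm:domain}
The sets $\Omega_g$ are open, and the following hold.
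\begin{enumerate}
\item If $\phi$ moves some essential curve, then every $\Omega_g$ has full measure.
\item If $\phi$ fixes every essential curve up to isotopy, then the curves in $F$ represent finitely many knots up to homeomorphism of $M$.
\item Let $\lambda$ be minimal and filling. If $\phi$ does not preserve its support, then $\lambda$ lies in every $\Omega_g$. If it does, then some measure on this support is a projective limit of curves that are all equivalent under homeomorphisms of $M$.
\end{enumerate}
\end{theorem}

Part (2) shows that~\cite[Theorem 1.1]{BJ} needs a hypothesis on $\phi$, and part (1) supplies the sharp one. For example, the connected sum of three Hopf links in $S^3$ has as its page a four-holed sphere, and its monodromy is a product of boundary twists. The curves in this page have bounded bridge number. (The step of~\cite{BJ} that fails for such maps is Corollary~3.4.)

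The restriction on the genus can be replaced by the obvious obstruction, one splitting at a time.

\begin{theorem}\label{thm:any}
Let $\Sigma$ be a Heegaard surface for $M$ of any genus $g$. Either $F$ is isotopic into $\Sigma$, in which case $g\geq1-\chi(F)$ and $b_\Sigma(K)=1$ for every curve $K\subseteq F$, or both of the following hold.
\begin{enumerate}
\item On the multicurves in $\Omega_g$, $b_\Sigma$ is the restriction of a positive piecewise linear function on $\Omega_g$.
\item Every essential curve $K\subseteq F$ satisfies
\[ d(K,\phi K)\leq 6g+19+2\log_2\bigl(2b_\Sigma(K)+1\bigr). \]
\end{enumerate}
\end{theorem}

The sequence $b_g(K)$ is the \defn{bridge spectrum} of $K$, and a drop by more than one is a \defn{gap}. Zupan~\cite{Zupan} found iterated torus knots with any number of gaps. Answering a question of Rieck and Zupan, Bowman, Taylor and Zupan~\cite{BTZ} found hyperbolic knots with two. We know of no earlier hyperbolic examples with more.

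\begin{corollary}
Every closed, connected, orientable $3$--manifold $M$ has an integer $n_0$, equal to $2$ for $S^3$, with the following property. For all $n\geq n_0$ and $D>0$ there are infinitely many hyperbolic knots $K\subseteq M$ whose exteriors have Heegaard genus $n$ and for which
\[ b_g(K)-b_{g+1}(K)>D\qquad\text{whenever } g(M)\leq g<n. \]
\end{corollary}
\begin{proof}
Choose an open book of $M$ with page $F'$, a disk if $M=S^3$, and put $n_0=3-\chi(F')$. Form the boundary connected sum with the trefoil fiber and $n-n_0$ Hopf bands. This open book of $M$ has $k=n-1\geq g(M)$, and its monodromy moves a curve. Attracting laminations of pseudo-Anosov maps are dense in $\ML$, so by Theorem~\ref{thm:domain} some such map $\psi$ has its attracting lamination in $\Omega_k$. Let $\kappa$ be its dilatation and $K$ a nonseparating curve. Then $\kappa^{-j}\psi^j(K)$ converges to a point $\lambda\in\Omega_k$, and so $\kappa^{-j}b_g(\psi^jK)\to\beta_g(\lambda)$ for $g\leq k$. Since $b_n(\psi^jK)=1$, Theorem~\ref{thm:main} shows that $\psi^j(K)$ is as required for large $j$.
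\end{proof}

For a general open book we do not determine the bridge numbers of curves outside $\Omega_k$. For Berge knots we can treat every curve, up to a constant factor. The fiber of the trefoil or figure eight knot is a plumbing of two Hopf bands. Let $V$ be the union of the $\phi$--orbits of their cores, which are unknots. Every other essential curve is the curve $K_{p,q}$ homologous to $pv+q\phi(v)$, for some $v\in V$ and coprime $p,q>0$.

\begin{theorem}\label{thm:berge}
Put $m=\min\{p,q\}$ for the figure eight knot, and $m=\min\{p,q,|p-q|\}$ for the trefoil. There is a universal constant $C$ such that
\[ m/C\leq b_1(K_{p,q})\leq Cm \]
whenever $m>0$. Moreover, for each $v\in V$ and each irrational $\theta>0$ there are integers $A,B$ such that $b_1(K_{p,q})=Ap+Bq$ whenever $p/q$ is close enough to $\theta$.
\end{theorem}

Linear lower bounds were known for certain twist families of these knots, with a constant depending on the family~\cite{BTZ}.

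Several ingredients come from earlier work. We use Gabai's thin position~\cite{Gabai}, relative to a knot as in~\cite{BGL}, and Johnson's spanning argument~\cite{Johnson10}. Translation distance was bounded by Heegaard genus in~\cite{BS} for bundles and in~\cite{Johnson11} for open books. Averaging over arcs comes from~\cite{BCJTT,BJ}, and the limit argument in Section~\ref{sec:lam} is modeled on that of Kobayashi and Luo (see~\cite{MM}). What turns these into a formula is an exchange argument in Section~\ref{sec:formula}, in the spirit of Schubert's theorem on satellites (see~\cite{Schultens}): once one arc of the page is level, each family of parallel strands of $K$ can be replaced by copies of its best strand.

\section{Definitions}\label{sec:def}

We put $F=F^0$ and identify the pages with $F$, compatibly along $L$, so that a set $x$ at height $s$ is the set $\phi(x)$ at height $s+1$. Near each point of $L$ there are coordinates in which $L$ is a line and the pages are half-planes. A \defn{spine} of a page is a graph of which the page is a regular neighborhood.

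A curve in $F$ is \defn{essential} if it neither bounds a disk nor is boundary parallel, and a proper arc is essential if it does not cut off a disk. Isotopies may move the ends of arcs, and $i(\cdot,\cdot)$ denotes geometric intersection number. The \defn{arc and curve complex} $\AC(F)$ has a vertex for each isotopy class of essential arcs or curves, with edges joining disjoint classes.

Given a path from $\partial F$ to an essential curve $x$, we \defn{open} $x$ by deleting a thin neighborhood of the path from $F$. What remains is isotopic to $F$, and in it $x$ has become an essential arc. This arc is adjacent to $x$ in $\AC(F)$. We need a version of a well known inequality.

\begin{lemma}\label{lem:log}
Let $x,y$ be essential arcs or curves, $j$ of which are closed. Their distance in $\AC(F)$ is at most $\log_2(i(x,y)+1)+1+j$.
\end{lemma}
\begin{proof}
Assume that $x$ and $y$ are in minimal position and meet. If both are arcs, follow $y$ to its first point on $x$ and continue along either half of $x$. The two resulting arcs are essential and disjoint from $x$, and together they meet $y$ at most $i(x,y)-1$ times. Induction gives the case $j=0$. If $j>0$, some path with interior disjoint from $x\cup y$ joins $\partial F$ to a closed one of the two. Opening that curve lowers $j$ and adds no intersections.
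\end{proof}

A \defn{sweep-out} for a Heegaard surface $\Sigma$ is a function $h\colon M\to[-1,1]$ such that $h^{-1}(\pm1)$ are core graphs of two complementary handlebodies, $h$ is a smooth product fibration away from these graphs, and the \defn{level surfaces} $\Sigma_t=h^{-1}(t)$ are isotopic to $\Sigma$. We say that $h$ is \defn{Morse on} a $1$--manifold $K$ if $K$ misses the core graphs and $h|_K$ is Morse. We then write $\crit_h(K)$ for the number of critical points. By pulling maxima up and minima down, one sees that
\[ 2b_\Sigma(K)=\min_h\crit_h(K) \]
for any link $K$. An arc or curve $x\subseteq F$ is \defn{level} if it lies in a level surface and $F$ is transverse to that surface along $x$.

Give the interior of $F$ a complete hyperbolic metric of finite area, so that essential arcs become geodesics joining cusps. There is a compact core $F_0$ such that a simple geodesic leaving $F_0$ runs straight out a cusp. The nonempty geodesic laminations form a compact space in the Chabauty topology~\cite{CEG}, on which $\phi$ acts continuously. Two laminations \defn{cross} if they have leaves meeting transversely. Let $d(\Lambda,\Lambda')$ be the least $r$, possibly infinite, for which there is a chain $\Lambda=\Lambda_0,\dots,\Lambda_r=\Lambda'$ whose consecutive terms do not cross. Measured laminations have compact support, and $d$ is applied to their supports.

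Intersection numbers with the edges of an ideal triangulation identify $\ML\cup\{0\}$ with a finite union of rational polyhedral cones. Each rational point of $\ML$ has a multiple that is a multicurve. A function on an open cone in $\ML$ is \defn{piecewise linear} if every point has a neighborhood that is a finite union of rational polyhedral cones, on each of which the function is linear with rational coefficients. Such a function is continuous and homogeneous. The notion does not depend on the triangulation, and mapping classes act piecewise linearly. For these and other standard facts about $\ML$, see~\cite{FLP,PH}.

\section{Laminations moved by the monodromy}\label{sec:lam}

This section takes place in the page. We show that laminations in $\Omega_g$ cross the arcs of small translation distance in a uniform way, and then we prove Theorem~\ref{thm:domain}.

\begin{lemma}\label{lem:d}
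The distance $d$ has the following properties.
\begin{enumerate}
\item If $\Lambda_n\to\Lambda$, $\Lambda'_n\to\Lambda'$ and $d(\Lambda_n,\Lambda'_n)\leq r$ with $r\geq1$, then every sublamination of $\Lambda$ is within distance $r$ of every sublamination of $\Lambda'$.
\item A lamination at finite distance from a minimal filling lamination contains it.
\item On essential arcs and curves, $d$ is the distance in $\AC(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pass to a limit of chains. Crossing is an open condition, so the limit is a chain, and it remains one when its ends are replaced by sublaminations.

The complementary regions of a minimal filling lamination $\lambda$ are ideal polygons with at most one cusp. So a simple geodesic not crossing $\lambda$ is a leaf or is asymptotic to a leaf, and its closure contains $\lambda$. Induction along a chain gives (2).

For (3), take a shortest chain between two arcs or curves. Replace each term by a minimal sublamination, so that consecutive terms are disjoint. By (2), each term that is not an arc or a curve fills a proper subsurface. A boundary curve of that subsurface crosses no minimal lamination disjoint from the term. Replacing such terms by such curves, one at a time, gives a path in $\AC(F)$.
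\end{proof}

If $\lambda_n\to\lambda$ in $\ML$, then every Chabauty limit of the supports of the $\lambda_n$ contains the support of $\lambda$. So part (1) shows that $\Omega_g$ is open. Let $\A_g$ be the set of essential arcs $x$ with $d(x,\phi x)\leq6g+13$. By the triangle inequality,
\begin{equation}\label{eq:far}
d(\lambda,x)\geq5\qquad\text{for all }\lambda\in\Omega_g\text{ and }x\in\A_g.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $Z\subseteq\Omega_g$ be compact.
\begin{enumerate}
\item For each $x\in\A_g$, the leaf segments of laminations in $Z$ that miss $x$ have bounded length.
\item For each $B$, only finitely many $x\in\A_g$ satisfy $i(\lambda,x)\leq B$ for some $\lambda\in Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, longer and longer segments of laminations $\lambda_n\to\lambda\in Z$ converge to a complete simple geodesic. Its closure crosses neither $\lambda$ nor $x$, contrary to~\eqref{eq:far}.

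If (2) fails, there are distinct $x_n\in\A_g$ and $\lambda_n\to\lambda\in Z$ with $i(\lambda_n,x_n)\leq B$. The lengths of the segments $x_n\cap F_0$ tend to infinity, so they have subsegments whose lengths tend to infinity and whose $\lambda_n$--measures tend to zero. After passing to a subsequence, the $x_n$ converge to a lamination and the subsegments converge to one of its leaves. Let $\Lambda$ be the closure of this leaf. A crossing of $\Lambda$ with $\lambda$ would bound the measures of the subsegments from below, so $d(\lambda,\Lambda)\leq1$. By Lemma~\ref{lem:d}(1), $d(\Lambda,\phi\Lambda)\leq6g+13$. Hence $d(\lambda,\phi\lambda)\leq6g+15$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
Let $G$ be the mapping class group of $F$ relative to its boundary. It is generated by finitely many Dehn twists and has finitely many orbits of curves~\cite{FM}. An element of $G$ that commutes with $\phi$ extends to a homeomorphism of $M$. If $\phi$ fixes every essential curve, then it commutes with every twist, and (2) follows.

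The first claim of (3) follows from Lemma~\ref{lem:d}(2). Suppose instead that $\phi$ preserves the support of $\lambda$. By Brouwer's theorem, some measure $\mu$ on this support has $\phi\mu=\kappa\mu$ with $\kappa>0$. Fix an essential curve $K$, and let $P$ be the projective closure of its orbit under the centralizer of $\phi$. It suffices to find $\mu'\in P$ with $i(\mu,\mu')=0$, as this forces $\mu'$ to have the same support as $\mu$.

If $\kappa\neq1$, then $i(\phi^nK,\mu)=\kappa^{-n}i(K,\mu)$ tends to zero as $n$ tends to one of $\pm\infty$, and any projective limit will do. If $\kappa=1$, note that the fixed set of $\phi$ is a finite union of rational polyhedral cones. So $\mu$ is a projective limit of $\phi$--invariant multicurves $C_n$, which cross $K$ for large $n$. The product of the twists about the components of $C_n$ commutes with $\phi$. Iterating it on $K$ shows that $P$ contains a lamination supported in $C_n$. Any projective limit of these will do.

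For (1), recall that almost every $\lambda$ is minimal, filling and uniquely ergodic~\cite{Masur,Kerckhoff}. If such a $\lambda$ is not in $\Omega_g$, then $\phi\lambda$ is a multiple of $\lambda$. The map $\phi$ is linear on each of finitely many top-dimensional cones covering $\ML$. On each cone its eigenvectors have measure zero unless it is a scalar there. Suppose that $\phi$ is a scalar on an open cone $U$, so that it fixes every curve in $U$. Choose a pseudo-Anosov map $\psi$ with attracting lamination in $U$, and finitely many essential curves whose twists, together with boundary twists, generate $G$. A high power of $\psi$ carries all these curves into $U$. So $\phi$ commutes with a generating set of $G$, hence with every twist, and therefore it fixes every curve.
\end{proof}

\section{Level surfaces compatible with the pages}\label{sec:level}

We now return to $M$. Our aim is a minimal position for $K$ in which an arc or curve of small translation distance is level.

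Call a circle valued function on a surface \defn{tame} if its critical points are nondegenerate and have distinct values, except that one \defn{exceptional} value may come from a birth--death point or from two nondegenerate points. A closed, connected, orientable surface $S\subseteq M$ is \defn{tame} if it is transverse to $L$ and $\pi|_{S\setminus L}$ is tame. The points of $S\cap L$ are \defn{punctures}, and $S_L$ is $S$ with small disks about them removed. A page is \defn{regular} if it is transverse to $S$.

In a regular page exactly one arc of $S\cap F^s$ ends at each puncture. So each arc joins two different punctures and is essential in $S_L$. A circle of $S\cap F^s$ that is essential in the page is also essential in $S_L$, because pages are $\pi_1$--injective in $M\setminus L$ and $\pi$ has degree $\pm1$ around a puncture. Components from different pages are disjoint in $S_L$. If $S$ has genus $g$ and $N$ punctures, the essential components therefore fall into at most
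\begin{equation}\label{eq:classes}
\max\{1,\,3(2g-2+N)\}
\end{equation}
isotopy classes in $S_L$.

As $s$ passes a saddle, $S\cap F^s$ changes by a band move. The band is attached on the same side of $S$ at both ends, so the old and new intersections can be made disjoint in $F$ by pushing the old one to the other side. Other single critical points create or remove at most a trivial circle. At an exceptional value with two saddles, the same push leaves at most four crossings, two at each end of one band.

\begin{lemma}\label{lem:sequence}
Let $S$ be tame and let $s<s'\leq s+1$ be regular values. For each regular $u\in[s,s']$, choose a component $x(u)$ of $S\cap F^u$ that is essential in the page, and regard it as lying in $F$. Suppose that these components fall into at most $n$ isotopy classes in $S_L$. Then $x(s)$ is joined to $x(s')$ by a sequence of the $x(u)$ with at most $n+3$ steps. Consecutive terms have intersection number zero, except at one step where it is at most four.
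\end{lemma}
\begin{proof}
Choose regular values $s=s_0<\dots<s_l=s'$ with at most one critical value between consecutive ones. The sequence $x_j=x(s_j)$ has the required intersection numbers, and we shorten it. Let $a$ be the last index for which $x_a$ is isotopic in $F$ to a component of $S\cap F^s$. Let $a'\geq a$ be the first index for which $x_{a'}$ is isotopic to a component of $S\cap F^{s'}$. Step directly from $x_0$ to $x_a$ and from $x_{a'}$ to $x_l$. Between $a$ and $a'$, erase loops so that no isotopy class in $F$ is repeated. It suffices to show that the remaining terms strictly between $x_a$ and $x_{a'}$ are pairwise nonisotopic in $S_L$.

Suppose that two of them, $x$ and $x'$, cobound a rectangle or annulus $R\subseteq S_L$. Each component of $R\cap(F^s\cup F^{s'})$ is a trivial circle in $R$ or is parallel to $x$, since no arc returns to the puncture where it starts. Let $y$ be the parallel component nearest to $x$, or $y=x'$ if there is none. A path in $R$ runs from $x$ to $y$ without crossing $F^s\cup F^{s'}$. Lift the part of $R$ between $x$ and $y$ to the infinite cyclic cover $F\times\R$, with $x$ at a height in $(s,s')$. Then $y$ lies at a height in $[s,s']$, and projection to $F$ shows that $x$ and $y$ are properly homotopic, hence isotopic. This contradicts the choice of the terms.
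\end{proof}

\begin{lemma}\label{lem:short}
Let $S$ be a tame surface of genus $g$ with $N$ punctures, and let $F^0$ be regular.
\begin{enumerate}
\item Suppose that $N\geq4$ and that at least $N-2$ of the punctures have essential arcs in every regular page. Then $S\cap F^0$ contains an arc in $\A_g$.
\item Suppose that $N\leq2$ and that $S$ meets every regular page in at least one essential component. Then $S\cap F^0$ has an essential component $x$ with $d(x,\phi x)\leq6g+8$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:log}, intersection number at most four implies distance at most five. So Lemma~\ref{lem:sequence}, applied to $[0,1]$ with $x(1)=\phi x(0)$, gives $d(x(0),\phi x(0))\leq n+7$. In case (2) we can take $n=6g+1$ by~\eqref{eq:classes}. In case (1), each isotopy class of arcs in $S_L$ is incident to two punctures. Hence one of the given punctures is incident to at most
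\[ \frac{6(2g-2+N)}{N-2}\leq6g+6 \]
classes. Let $x(u)$ be the arc ending at this puncture.
\end{proof}

Now fix a Heegaard surface $\Sigma$ and a multicurve $K\subseteq F$. Consider the sweep-outs $h$ for $\Sigma$ with $\crit_h(K)=2b_\Sigma(K)$ that are Morse on $L$ with distinct critical values. Choose one minimizing the number $W$ of pairs consisting of a minimum of $h|_L$ and a maximum of $h|_L$ above it.

We make two adjustments that preserve these properties. Near each critical point of $h|_L$, use coordinates in which the pages are half-planes, and let $\rho$ be the distance to $L$. Add a large positive or negative multiple of $\rho^2$, cut off in a tiny ball. This $C^1$--small change makes $h$ strictly convex near the minima of $h|_L$ and strictly concave near the maxima. Then perturb $h$ so that $\pi$ is tame on $\Sigma_t\setminus L$ for every $t$, as is true of a generic one parameter family~\cite{Cerf,RS}. We call the resulting sweep-out \defn{thin}, and we let $N(h)$ be the largest number of punctures on a level surface transverse to $L$.

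\begin{lemma}\label{lem:thin}
Let $h$ be thin with $N(h)\geq4$. There is a tame level surface $S$ with $N(h)$ punctures such that all inessential arcs of $S$ in regular pages end on a single component of $L$, and this component meets $S$ exactly twice. In particular, there are no such arcs if $L$ is connected.
\end{lemma}
\begin{proof}
Let $t_-<t_+$ be consecutive critical values of $h|_L$ between which the levels have $N(h)$ punctures. Then $t_-$ comes from a minimum and $t_+$ from a maximum. A \defn{high disk} for $t\in(t_-,t_+)$ is a disk cut from a page by an arc $\alpha$ of transverse intersection with $\Sigma_t$, such that the rest of its boundary is an arc $\delta\subseteq L$ with interior above $t$. Its interior may meet $\Sigma_t$. Define \defn{low disks} similarly. Such disks persist under small changes of $t$ and of the page. Levels just below $t_+$ have high disks and levels just above $t_-$ have low disks. So some level $S=\Sigma_t$ has neither kind or both. An outermost inessential arc in a regular page cuts off a high or low disk, so in the first case we are done.

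Suppose that $S$ has a high disk and a low disk, with boundary arcs $\alpha^\pm$ and $\delta^\pm$. We may put them in different pages, neither of which is $F^0$. They then miss $K$ and meet each other only in common endpoints of $\delta^+$ and $\delta^-$. Assume that $\delta^+\cup\delta^-$ is not a component of $L$. Isotope $L$ across both disks, fixing $K$, so that $\alpha^\pm$ replaces $\delta^\pm$. If $\alpha^+$ and $\alpha^-$ are disjoint, perturb them so that $\alpha^+$ has a single maximum just below $t$ and $\alpha^-$ has a single minimum just above $t$. If they share an endpoint, make their union monotone. We have only deleted critical points, lowered a maximum and raised a minimum, and we have destroyed a pair counted by $W$. Composing $h$ with the ambient isotopy contradicts the minimality of $W$.

Thus for every high disk and every low disk, $\delta^+\cup\delta^-$ is a component of $L$. It is the same component for all choices, and it has two punctures. Finally, an inessential arc ends on the same component of $L$ as any outermost arc that it encloses.
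\end{proof}

When $N(h)=2$ we choose the level differently. Let $J\subseteq F$ be a spine or an essential curve. An open set $U\subseteq M$ \defn{catches} $J$ if, for some $s\in(0,1)$, the copy of $J$ in $F^s$ is isotopic within $F^s$ into $U$. By standard surface topology, it is equivalent to ask only for a homotopy.

\begin{lemma}\label{lem:middle}
Let $h$ be thin, and suppose that no level surface has both of its sides catching $J$. After a change of $h$ away from $K$, there is a tame level surface $S$ with at most $N(h)$ punctures, neither side of which catches $J$.
\end{lemma}
\begin{proof}
The set of $t$ for which $\{h>t\}$ catches $J$ and the set for which $\{h<t\}$ catches $J$ are open and disjoint. They are nonempty because $J$ can be moved off the core graphs. So some $t$ is in neither set. If $\Sigma_t$ is transverse to $L$, take $S=\Sigma_t$.

Otherwise $\Sigma_t$ is tangent to $L$ at one point $z$, say a minimum. Take a small round ball $B$ about $z$ that misses $K$ and on which $h$ is strictly convex. Subtract from $h$ a $C^2$--small bump function that is supported inside $B$ and positive at $z$, and let $S$ be the new level $t$. The lower side of $S$ meets $B$ in a convex set containing $z$. So $L$ crosses $S\cap B$ twice, no page is tangent to $S\cap B$, and $S$ is tame. The upper side has shrunk, and the lower side has grown only inside $B$. A path in $B\cap F^s$ that lies on the new lower side and has its ends on $\partial B$ is homotopic to a straight segment. By convexity this segment lies on the old lower side. Hence neither side catches $J$.
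\end{proof}

\begin{lemma}\label{lem:span}
The page is isotopic into $\Sigma$ if and only if some surface isotopic to $\Sigma$ separates spines of two pages. In this case $\Sigma$ has genus at least $1-\chi(F)$.
\end{lemma}
\begin{proof}
A surface containing $F$ separates spines of the nearby pages on either side. Conversely, suppose that $\Sigma$ separates spines of two pages, which we may take to be distinct. The complement of the spines is $\Sigma_F\times\R$, where $\Sigma_F$ is the union of two other pages, and $\Sigma$ separates its ends. Compress $\Sigma$ as far as possible in this product. The result is nonzero in mod $2$ homology, so it has an incompressible component of positive genus. This component is isotopic to $\Sigma_F$~\cite{Waldhausen}. That gives the genus bound, and shows that the compressed surface contains an isotopic copy of $F$. Now undo the compressions one at a time. Each step removes two disks and adds a tube. Since $F$ is a neighborhood of a graph, we can first isotope it off the two disks within the surface.
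\end{proof}

\begin{prop}\label{prop:level}
Let $\Sigma$ be a genus $g$ Heegaard surface into which $F$ is not isotopic, and let $K\subseteq F$ be a multicurve. There is a sweep-out $h$ for $\Sigma$ with $\crit_h(K)=2b_\Sigma(K)$, and an essential level arc or curve $x\subseteq F$, such that either $x\in\A_g$ or $d(x,\phi x)\leq6g+8$. Moreover, $i(K,x)\leq2b_\Sigma(K)$.
\end{prop}
\begin{proof}
Let $h$ be thin. If $N(h)\geq4$, take $S$ from Lemma~\ref{lem:thin}. Otherwise apply Lemma~\ref{lem:middle} with $J$ a spine, as Lemma~\ref{lem:span} allows. In that case $S$ meets each regular page in an essential component, since a family of inessential arcs and circles misses some spine. A slight rotation of the pages makes $F^0$ regular without changing $\crit_h(K)$. Now apply Lemma~\ref{lem:short}. The last claim holds because $K$ has a critical point between any two consecutive points on $S$.
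\end{proof}

\section{The bridge number formula}\label{sec:formula}

Let $\mathcal S$ be a nonempty family of genus $g$ Heegaard surfaces, into none of which $F$ is isotopic, and put $b_{\mathcal S}=\min_{\Sigma\in\mathcal S}b_\Sigma$. In this section sweep-outs are for members of $\mathcal S$. Let $\A$ be the set of arcs in $\A_g$ that are level for some sweep-out. For each $x\in\A$ we compute the least number of critical points of a multicurve when $x$ is level, and then we minimize over $x$.

Fix $x\in\A$ and cut $F$ along it. A \defn{band} is an isotopy class of arcs in the cut surface that have both ends on the copies of $x$ and are not parallel into them. By~\eqref{eq:far}, every leaf of $\lambda\in\Omega_g$ crosses $x$. So $x$ cuts $\lambda$ into parallel families of segments, which represent a finite set $\Gamma(\lambda)$ of disjoint bands. Let $w_\gamma(\lambda)$ be the transverse measure of the family representing $\gamma$, or zero if there is none. Then $\sum_\gamma w_\gamma(\lambda)=i(\lambda,x)$.

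Each $w_\gamma$ is piecewise linear. To see this, use an ideal triangulation containing $x$, so that $\gamma$ corresponds to a finite path through the triangles. The leaves following this path form an intersection of finitely many intervals, whose endpoints are rational linear functions of the coordinates.

A \defn{layout} for a set $\Gamma$ of disjoint bands consists of a sweep-out $h$ for which $x$ is level, together with disjoint representatives of the bands that are transverse to $x$ and on which $h$ is Morse. Its \defn{cost} is the vector $u=(u_\gamma)_{\gamma\in\Gamma}$ of their numbers of critical points. Define
\[ \nu_x(\lambda)=\min_u\sum_{\gamma}u_\gamma\, w_\gamma(\lambda), \]
where $u$ ranges over the costs of layouts for $\Gamma(\lambda)$. Both ends of a band are at the same height, so $u_\gamma\geq1$ and
\begin{equation}\label{eq:nu}
\nu_x(\lambda)\geq i(\lambda,x)>0.
\end{equation}

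\begin{lemma}\label{lem:pl}
The function $\nu_x$ is well defined and piecewise linear on $\Omega_g$.
\end{lemma}
\begin{proof}
By Dickson's lemma, any set of vectors in $\mathbb N^\Gamma$ has finitely many minimal elements. So for a given $\Gamma$, finitely many costs suffice to compute the minimum. Next, $\Gamma(\lambda)$ may be replaced in the definition by any larger set of disjoint bands. Indeed, a layout for the larger set restricts to the smaller, and a layout for the smaller set extends to the larger by adding disjoint arcs in general position.

Let $Z\subseteq\Omega_g$ be a compact rational polyhedral neighborhood of a point. By Lemma~\ref{lem:finite}(1), only finitely many bands have positive weight somewhere on $Z$. Divide $Z$ into rational polytopes on which all the weights are linear. On each polytope, the set $\Gamma$ belonging to an interior point contains $\Gamma(\lambda)$ for every point $\lambda$. Thus $\nu_x$ is there a minimum of finitely many rational linear functions.
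\end{proof}

\begin{lemma}\label{lem:exchange}
For a multicurve $K\in\Omega_g$, the number $\nu_x(K)$ is the least value of $\crit_h(K')$, where $h$ is a sweep-out for which $x$ is level and $K'\subseteq F$ is isotopic in $F$ to $K$.
\end{lemma}
\begin{proof}
When $x$ is level, it has a collar in $F$ on which $h$ is the transverse coordinate. Given a layout for $\Gamma(K)$, take $w_\gamma(K)$ parallel copies of each representative, so close to it that each has $u_\gamma$ critical points. Join their ends in order by monotone segments across the collar. The result is isotopic to $K$ and has $\sum u_\gamma w_\gamma(K)$ critical points.

Conversely, let $h$ and $K'$ be given, and perturb $K'$ to be transverse to $x$. If they form a bigon, take an innermost one. Its side on $K'$ has both ends at the same height and so contains a critical point. Push this side across $x$, replacing it by an arc in the collar with exactly one critical point. This does not increase $\crit_h(K')$. After finitely many such moves, $x$ cuts $K'$ into $w_\gamma(K)$ arcs of each band $\gamma$. For each $\gamma\in\Gamma(K)$, select an arc with the fewest critical points. The selected arcs form a layout, and its cost satisfies $\sum u_\gamma w_\gamma(K)\leq\crit_h(K')$.
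\end{proof}

\begin{prop}\label{prop:formula}
The function
\[ \beta_{\mathcal S}=\tfrac12\min_{x\in\A}\nu_x \]
is positive and piecewise linear on $\Omega_g$, and $b_{\mathcal S}(K)=\beta_{\mathcal S}(K)$ for every multicurve $K\in\Omega_g$. Moreover, $K$ has a bridge position realizing $b_{\mathcal S}(K)$ in which every component has at least two bridges.
\end{prop}
\begin{proof}
Let $K\in\Omega_g$ be a multicurve. Lemma~\ref{lem:exchange} gives $2b_{\mathcal S}(K)\leq\nu_x(K)$ for every $x\in\A$. For the reverse inequality, apply Proposition~\ref{prop:level} to a surface realizing $b_{\mathcal S}(K)$, obtaining $h$ and $x$.

Suppose that $x$ is closed. Every component of $K$ crosses it, since otherwise $d(K,\phi K)\leq6g+12$. So some path with interior disjoint from $K\cup x$ joins $\partial F$ to $x$. Opening $x$ along this path shrinks $F$ by an ambient isotopy fixing $K$. After composing $h$ with this isotopy, we have a level arc of translation distance at most $6g+10$.

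Thus we may assume that $x\in\A$, and then Lemma~\ref{lem:exchange} gives $\nu_x(K)\leq2b_{\mathcal S}(K)$. By~\eqref{eq:far}, each component of $K$ has distance at least four from $x$. By Lemma~\ref{lem:log} it meets $x$ at least three times, and so it has at least two maxima.

If $\Omega_g$ is nonempty then it contains a multicurve, so there is an arc $x_0\in\A$. On a compact set $Z\subseteq\Omega_g$ the function $\nu_{x_0}$ is bounded. By~\eqref{eq:nu} and Lemma~\ref{lem:finite}(2), only finitely many $x\in\A$ have $\nu_x\leq\nu_{x_0}$ somewhere on $Z$. Hence $\beta_{\mathcal S}$ is locally a minimum of finitely many positive piecewise linear functions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any}]
The first alternative is covered by Lemma~\ref{lem:span}. In the second, (1) is Proposition~\ref{prop:formula} with $\mathcal S=\{\Sigma\}$. For (2), take $x$ from Proposition~\ref{prop:level}. Then $d(K,\phi K)\leq2d(K,x)+6g+13$, and Lemma~\ref{lem:log} gives $d(K,x)\leq\log_2(2b_\Sigma(K)+1)+3$.
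\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g(M)\leq g\leq k$. By Lemma~\ref{lem:span}, $F$ is not isotopic into any genus $g$ Heegaard surface. Let $\mathcal S$ be the family of all such surfaces, and let $\beta_g$ be the restriction of $\beta_{\mathcal S}$ to $\Omega_k\subseteq\Omega_g$.

Suppose that $g<k$ and that $K\in\Omega_k$ is a multicurve. Take the bridge position given by Proposition~\ref{prop:formula} and tube the surface along one bridge. This meridional stabilization raises the genus by one and removes a bridge (see~\cite{Zupan}), so $\beta_{g+1}(K)<\beta_g(K)$. The set on which $\beta_{g+1}\geq\beta_g$ is locally a finite union of rational polyhedral cones. Since it contains no multicurve, it is empty.

Now let $K\in\Omega_k$ be a curve that is nonzero in $H_1(F)$, and let $E$ be its exterior. Some proper arc in $F$ meets $K$ once, so $K$ is a core of the handlebody $F\times I$. Thus $E$ has Heegaard genus at most $k+1$. A splitting of $E$ of genus $g\leq k$ would put $K$ on a genus $g$ Heegaard surface of $M$. This is impossible because $b_g(K)\geq2$.

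Suppose that $E$ contains an essential sphere, or that it is irreducible and contains an essential torus. Choose such a surface $S$ with the fewest punctures, and make it tame with $F^0$ regular. No regular page contains an inessential arc of $S$. Otherwise we could find an outermost one in a page other than $F^0$, and pushing $L$ across the disk it cuts off would remove two punctures while fixing $K$. If $S$ meets every regular page in an essential component, Lemma~\ref{lem:short} gives an $x$ disjoint from $K$ with $d(x,\phi x)\leq19$. Then $d(K,\phi K)\leq21$, a contradiction. So $S$ misses a spine of some page other than $F^0$. The complement of $K$ and this spine is the interior of a compression body. There every sphere bounds a ball and every incompressible torus is parallel to $\partial N(K)$, again a contradiction.

By Thurston's theorem~\cite{Thurston}, $E$ is hyperbolic or is Seifert fibered over a disk with at most two exceptional fibers. In the latter case $E$ has Heegaard genus at most two. So $k=1$, there are exactly two exceptional fibers, and $\pi_1(M)$ is cyclic. The meridian of $K$ must meet the fiber once, since otherwise $\pi_1(M)$ would map onto a nontrivial free product or a noncyclic triangle group. Then $K$ is a regular fiber lying on a Heegaard torus, contrary to $b_1(K)\geq2$.
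\end{proof}

\section{Berge knots}

In this section $F$ is the fiber of the trefoil or the figure eight knot. Thus $\phi=T_eT_f^{\pm1}$ is a product of twists about the cores of the Hopf bands, and it acts on $H_1(F)$ with trace $\tau=1$ or $\tau=3$, respectively. We bound the partial quotients of the slope of $K$ one at a time. This requires a sharper count of the punctures on a thin level.

Essential arcs and curves are determined by their slopes, which are the vertices of the Farey graph. Write $\Delta(y,z)$ for the absolute value of the determinant of two slopes, so that $y$ and $z$ are adjacent when $\Delta(y,z)=1$. A curve meets an arc or a curve in $\Delta$ points, and two arcs meet in $\max\{\Delta-1,0\}$ points. For $v\in V$ the slopes $v$ and $\phi v$ are adjacent. Let $I_v$ be the open interval of slopes $pv+q\phi(v)$ with $p,q>0$. These intervals are disjoint, and their rational points are exactly the slopes outside $V$. Call a slope \defn{far} if it is neither in $V$ nor adjacent to a slope in $V$.

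The knot $K_{p,q}$ has Seifert genus $\frac12(p^2+\tau pq+q^2-2p-2q+1)$; see~\cite{ST} for the trefoil and~\cite{Saito} for the figure eight. So the unknotted slopes are those in $V$ and, for the trefoil, the slopes $K_{1,1}$.

Fix $K=K_{p,q}\in I_v$ and put $b=b_1(K)$. Let $h$ be a thin genus one sweep-out for $K$, and put $N=N(h)$.

\begin{lemma}\label{lem:veer}
If $N\geq304$, then $N\Delta(K,y)\leq152\,b$ for some slope $y$ that is not far.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:thin} gives a level torus $S$ with $N$ punctures whose arcs are essential in every regular page. We may assume that $F^0$ is regular.

Regard $F$ as a flat torus blown up at a point. Up to isotopy fixing $z\in\partial F$, an essential arc starting at $z$ runs along $\partial F$ through some angle and then follows a straight segment. So it determines a lift of its slope to the universal cover $\R$ of the circle of slopes $\R/\pi\mathbb Z$. Cutting along the arc shows that a second arc from $z$ with disjoint interior has an equal or adjacent slope, and that its lift is within $\pi$ of the first. Whether the lift increases or decreases is determined by the side on which the second arc leaves.

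As $s$ runs from $0$ to $1$, the arc at a puncture passes through a sequence of lifts, from some $\tilde y$ to $\tilde\phi(\tilde y)$. Here $\tilde\phi$ is the product of the lifts of the two twists that have fixed points. Evaluating $\tilde\phi$ at $f$ and $\tilde\phi^{-1}$ at $e$ shows that $\tilde\phi$ carries each lift of an interval $I_w$, $w\in V$, to the adjoining lift of $I_{\phi w}$. Discard the punctures, at most eight, whose arcs are involved in the exceptional value. For the others, every step of the sequence occurs at an ordinary saddle.

We claim that at most $N$ ordinary saddles change an arc. The count follows~\cite{BCJTT,BJ}. The piece of $S_L$ containing such a saddle, between nearby pages, is a disk with four frontier arcs or an annulus with two frontier arcs and a frontier circle. That circle does not bound a disk in $S_L$, since it would then be trivial in the page and the arc would not change. Cut $S_L$ along the frontiers of all these pieces. Give each resulting piece an index equal to half its number of frontier arcs minus its Euler characteristic. The indices sum to $-\chi(S_L)=N$, and each saddle piece has index one. No index is negative, because no piece is a disk with fewer than two frontier arcs. This proves the claim.

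A saddle changes at most two arcs, and its band lies to the left of such an arc as seen from one end and to the right as seen from the other. So there are in total at most $2N$ increasing steps and at most $2N$ decreasing steps.

The far arcs of $S\cap F^0$ are disjoint, so their slopes lie in a single interval $I_w$. Orient the circle of slopes so that $I_w$ runs from $w$ to $\phi w$. Consider an undiscarded puncture whose initial slope $y$ is far, with $\ell^+$ increasing and $\ell^-$ decreasing steps. We claim that
\[ 5\ell^++4\ell^-\geq19. \]
This is clear if there are at least five steps. The sequence needs two steps to reach an endpoint of $I_w$, and two more to get from an endpoint of $I_{\phi w}$ to $\phi y$. So otherwise its slopes are $y,y',\phi w,\phi y'',\phi y$ with $y',y''\in I_w$. Lift these five slopes to one lift of the interval $I_w\cup\{\phi w\}\cup I_{\phi w}$. The middle two steps are then increasing. So is one of the other two, since $y'<y<y''$ would make the Farey edges from $w$ to $y''$ and from $y'$ to $\phi w$ cross. The actual sequence has the same endpoints as this one, and each of its steps either agrees with the corresponding step or differs from it by $\pi$ and has the opposite sign. So it has the same number of increasing steps. Hence $\ell^+\geq3$, and the claim follows.

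Summing, at most $18N/19$ undiscarded punctures are far. At least $N/19-8\geq N/38$ punctures therefore lie on arcs that are not far, and there are at least $N/76$ such arcs. Together they meet $K$ at most $2b$ times.
\end{proof}

We now run the Euclidean algorithm. Label $v$ and $\phi v$ as $c_{-1}$ and $c_0$ so that the numbers $r_j=\Delta(K,c_j)$ satisfy $r_{-1}\geq r_0$. As long as $r_j>0$, put
\[ r_{j-1}=a_jr_j+r_{j+1},\quad 0\leq r_{j+1}<r_j,\qquad c_{j+1}=c_{j-1}+a_jc_j. \]
Then $K=r_jc_{j+1}+r_{j+1}c_j$. Expanding a slope $y$ in the basis $c_j,c_{j+1}$ shows that
\begin{equation}\label{eq:best}
\Delta(K,y)<r_j\ \Longrightarrow\ y=c_{j+1}\text{ or $y$ lies strictly between $c_j$ and $c_{j+1}$.}
\end{equation}

\begin{lemma}\label{lem:twist}
If $j\geq1$, $r_j>0$ and $c_j$ is knotted, then $a_j\leq15(N+1)+2b/r_j$.
\end{lemma}
\begin{proof}
Suppose that both sides of a level torus catch $c_j$. The two copies of $c_j$ can be taken in different pages, and they cobound an annulus transverse to the pages between them. In general position this annulus meets the torus in a core circle. So $c_j$ is a nontrivial torus knot whose page framing is the torus framing. Surgery with the latter framing is reducible~\cite{Moser}, whereas surgery with the former gives a lens space. This contradiction lets us apply Lemma~\ref{lem:middle} with $J=c_j$. The resulting torus $S$ meets every regular page $F^s$, $0<s<1$, in an essential component whose slope is not $c_j$.

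Write slopes as extended real numbers with $c_j=\infty$, $c_{j-1}=0$ and $K=a_j+r_{j+1}/r_j$. Then $(0,\infty)\subseteq I_v$, and finite slopes satisfy $|y-y'|\leq\Delta(y,y')$. Apply Lemma~\ref{lem:sequence} on $[\epsilon,1-\epsilon]$, for small $\epsilon$, with $n=3N$. We obtain finite slopes $y$ in $F^\epsilon$ and $y'$ in $F^{1-\epsilon}$ with $|y-y'|\leq5(3N+3)$.

The slope $\phi^{-1}y'$ occurs in $F^{-\epsilon}$, and at most one critical value separates this page from $F^\epsilon$. So $\Delta(y,\phi^{-1}y')\leq5$. If $y>5$, it follows that $\phi^{-1}y'$ lies in the closure of $I_v$. Then $y'\notin I_v$, and so $y'\leq0$. In any case $y\leq15(N+1)$. Finally, a copy of $K$ in $F^\epsilon$ has $2b$ critical points, so $r_j|K-y|\leq\Delta(K,y)\leq2b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:berge}]
By~\eqref{eq:best} with $j=0$, the number $m$ is the least value of $\Delta(K,c)$ over unknotted slopes $c$. Below, $C$ denotes a universal constant that may change from line to line.

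For the upper bound, let $c$ realize $m$. There are finitely many choices of $c$ up to $\phi$, so the constants may depend on $c$. An unknot lies on a Heegaard torus with any prescribed framing, so $c$ is level for some genus one sweep-out $h_c$. A twist about $c$ can be chosen to preserve $h_c|_F$, and then it does not change numbers of critical points. Fix a neighbor $c'$ of $c$. After twisting, $K$ becomes $mc'+m'c$ with $0\leq m'<m$. This curve is carried by a fixed train track with weights at most $2m$. Drawn close to the track, it has at most $Cm$ critical points.

For the lower bound, we first find an index $l\leq50$ with $0<r_l\leq Cb$. Take $l=2$ if $N\geq304$, and $l=50$ otherwise. If the last index with $r_j>0$ is smaller, take that index instead, so that $r_l=1$.

Suppose that $N\geq304$. By~\eqref{eq:best}, a slope $y$ is far if $\Delta(K,y)<r_2$, or if $a_1\geq2$ and $\Delta(K,y)<r_1$. So Lemma~\ref{lem:veer} gives
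\begin{equation}\label{eq:Nr}
Nr_2\leq152\,b,\qquad\text{and}\qquad Nr_1\leq152\,b\ \text{ if }a_1\geq2,
\end{equation}
whenever these terms are defined.

Suppose that $N<304$ and $r_{50}>0$. Proposition~\ref{prop:level} gives an $x$ with $d(x,\phi x)\leq19$ and $\Delta(K,x)\leq2b$. If $\Delta(K,x)<r_{50}$, then by~\eqref{eq:best} every path from $x$ to $\phi x$ meets each of the $26$ disjoint Farey edges $c_0c_1,\,c_2c_3,\dots,c_{50}c_{51}$. This is impossible, so $r_{50}\leq2b$.

Now let $1\leq j\leq l$ and suppose that $c_j$ is knotted. We claim that
\[ r_{j-1}\leq(a_j+1)r_j\leq C(r_j+b). \]
This is trivial if $a_j=1$. Otherwise it follows from Lemma~\ref{lem:twist}, using either $N<304$ or~\eqref{eq:Nr}. Descending from $l$, we reach an unknotted $c_j$, at the latest when $j=0$, with $r_j\leq Cb$. Hence $m\leq Cb$.

Finally, an irrational slope $\theta$ in $I_v$ is a minimal filling lamination, and $\phi$ moves it out of $I_v$. So it lies in $\Omega_1$. The function $\beta_1$ has rational break points and is therefore linear near $\theta$. Its coefficients are integers, because it takes integer values on two adjacent slopes near $\theta$.
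\end{proof}

\end{document}
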